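\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oV}{\overline{V}}

\title{Fractional Fisher-KPP invasion in an arbitrary hostile environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the fractional Fisher-KPP equation with exterior Dirichlet conditions in an arbitrary open set, with no periodicity and no regularity. Whenever the population survives, we compute the logarithm of the solution from local principal eigenvalues by an explicit recursion. The error is $O((\log t)^2/\log\log t)$, uniformly with respect to the set, and this order is optimal. Among the sets whose favourable patches are relatively dense, we then locate the front and characterize those in which the exponential invasion law of L\'eculier, Mirrahimi and Roquejoffre holds.
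\end{abstract}

\noindent{\bf Key-Words:} Fractional Laplacian, Fisher-KPP, general domains, invasion times, principal eigenvalue\\
\noindent{\bf AMS Class. No:} 35K57, 35R11, 35B40, 35Q92.

\tableofcontents

\section{Introduction}

\subsection{Model and question}

Let $\Omega$ be an open subset of $\R^d$ and $\alpha\in\,]0,1[$. This paper is about the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&\partial_t n+(-\Delta)^\alpha n=n(1-n) &&\text{in }\Omega\times\,]0,+\infty[,\\
&n=0 &&\text{in }\Omega^c\times[0,+\infty[,\\
&n(\cdot,0)=n_0,
\end{aligned}
\right.
\end{equation}
where
\[
(-\Delta)^\alpha u(x)=PV\!\int_{\R^d}(u(x)-u(y))J(x-y)\,dy,\qquad J(z)=C_\alpha|z|^{-p},\qquad p:=d+2\alpha .
\]
It describes a population which reproduces in $\Omega$, moves by long jumps and dies when it lands outside $\Omega$.

L\'eculier, Mirrahimi and Roquejoffre \cite{LMR} treat a periodic union of smooth bounded patches, each of which can sustain the population on its own. Let $\lambda_0<0$ be the principal eigenvalue of $(-\Delta)^\alpha-Id$ in such a set. They show that there is a unique positive bounded stationary state $n_+$. Their main theorem states that, as $t\to+\infty$,
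\begin{align}
\sup_{|x|\le e^{\nu t}}|n(x,t)-n_+(x)|&\longrightarrow0 \tag{$I_\nu$}\label{In}\\
\intertext{for $\nu<|\lambda_0|/p$, and that}
\sup_{|x|\ge e^{\nu t}}n(x,t)&\longrightarrow0 \tag{$E_\nu$}\label{Ex}
\end{align}
for $\nu>|\lambda_0|/p$. The description of the invasion beyond the periodic setting is stated as an open problem by L\'eculier and Roquejoffre \cite[Section 1.4]{LR}. Our aim is to give such a description for every open set.

\subsection{Assumptions, notations and results}

We write $\cE(u,v)=\frac12\iint(u(x)-u(y))(v(x)-v(y))J(x-y)\,dx\,dy$. The \emph{growth rate} of an open set $D$ is
\[
\Lambda(D)=1-\inf\{\cE(u,u)\ |\ u\in C_c^\infty(D),\ \|u\|_2=1\},\qquad\Lambda(\emptyset)=-\infty .
\]
It increases with $D$, and $\Lambda(D)<1$ if $D$ is bounded. In the setting of \cite{LMR} one has $\Lambda(\Omega)=|\lambda_0|$: use the periodic eigenfunction in Schur's test for one inequality, and cut it off for the other. Our basic assumptions are
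\begin{gather}
\Lambda(\Omega)>0,\tag{H1}\label{H1}\\
n_0\in L^\infty(\R^d)\setminus\{0\}\text{ is nonnegative, has compact support and vanishes in }\Omega^c.\tag{H2}\label{H2}
\end{gather}
They allow us to fix a bounded open set $D_0\subset\Omega$ such that $\Lambda(D_0)>0$ and $n_0=0$ outside $D_0$. Assumption \eqref{H1} is necessary for survival. Indeed, if it fails, the energy identity gives $\int_0^\infty\|n(s)\|_3^3\,ds<\infty$. Since $\|n(t)\|_\infty\le C\|n(s)\|_3$ for $s\in[t-2,t-1]$, the solution then tends to $0$ uniformly.

For the statements involving a stationary state, and only for those, we ask that favourable patches be relatively dense:
\begin{equation}\tag{H3}\label{H3}
\exists R_*\ge1,\ m_*>0\ \text{ such that }\ \Lambda(\Omega\cap B(x,R_*))\ge m_*\ \text{ for all }x\in\R^d .
\end{equation}
For periodic sets, \eqref{H3} is equivalent to \eqref{H1}, see \eqref{per} below.

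\begin{theorem}\label{thS}
Under \eqref{H3}, problem \eqref{eq} has exactly one bounded, nonnegative and nonzero stationary state $n_+$.
\end{theorem}

We now introduce the \emph{relay model} which describes the invasion. All its ingredients depend on a large observation time $t$. For $j\in\Z^d$ and $z\in\R^d$ we set
\[
\ell=t^{\frac1{2\alpha}},\qquad Q_j=\ell\big(j+\,]-1,1[^d\big),\qquad Q_j'=\ell\big(j+[-\tfrac12,\tfrac12[^d\big),\qquad K(z)=(1+|z|)^{-p},
\]
and we define $j(x)$ by $x\in Q'_{j(x)}$. Given a constant $C_0\ge1$, we choose \emph{local rates} $\mu_j\in\{0,\frac1t,\frac2t,\dots\}$ such that
\begin{equation}\label{rates}
\Lambda(\Omega\cap Q_j)^+-\frac{C_0}t\le\mu_j\le\Lambda(\Omega\cap Q_j)^+ .
\end{equation}
The standard choice is to round $\Lambda(\Omega\cap Q_j)^+$ down. Let $V=\{j\ |\ \mu_j>0\}$ and $\oV=V\cup\{o\}$. The extra index $o$ stands for the initial population and is read as $0\in\Z^d$ in the argument of $K$. We put $\mu_o=2$, $T_o=0$ and $w_o\equiv1$. For $j\in V$ and $s\ge0$ we define
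\begin{equation}\label{model}
\begin{gathered}
F_j(s)=\kappa\sum_{k\in\oV:\ \mu_k>\mu_j,\ T_k\le s}K(j-k)\,e^{\mu_j(s-T_k)},\\
T_j=\min\{s\ge0\ |\ F_j(s)\ge1\},\qquad w_j=\min(1,F_j).
\end{gathered}
\end{equation}
Here $\kappa=\kappa(d,\alpha)>0$ is a small constant, fixed in \eqref{kappa}. The rates take finitely many values, so \eqref{model} is a finite recursion, from the fastest cells to the slowest. In words, the cell $j$ is seeded by the faster cells that are already full, the seeds grow at rate $\mu_j$, and the cell is full at time $T_j$. Finally, for $j\in\Z^d$ and $x\in\Omega$,
\[
W_j(s)=\sum_{k\in\oV}K(j-k)\,w_k(s),\qquad \delta(x)=\mathrm{dist}(x,\Omega^c),\qquad \omega(t)=\frac{(\log t)^2}{\log\log t}.
\]
The following estimate is our main result.

\begin{theorem}\label{thM}
Let $\Omega$ be any open set and assume \eqref{H1}, \eqref{H2}. There is a constant $C$, depending only on $d,\alpha,C_0,n_0$ and $D_0$, such that for all $t\ge C$ and all $x\in\Omega$,
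\[
e^{-C\omega(t)}\min(1,\delta(x))^{2\alpha}\;W_{j(x)}(t)\ \le\ n(x,t)\ \le\ C\,t^{\frac d{2\alpha}}\;W_{j(x)}(t).
\]
If \eqref{H3} holds, then $V=\Z^d$ for large $t$, and there is $C'$ such that for every $\eta>0$ and all $t\ge t_\eta$:

(i) $|n(x,t)-n_+(x)|\le\eta$ at every $x$ such that $T_{j(x)}\le t-C'\omega(t)$;

(ii) $n(x,t)\le\eta$ at every $x$ such that $T_{j(x)}\ge t+C'\log t$.
\end{theorem}

No other formula based on the same local rates can have a uniform error of smaller order.

\begin{theorem}\label{thO}
Let $D_0$ be a ball centred at $0$ with $\Lambda(D_0)>0$, and let $n_0=1_{D_0}$. There is $c>0$ with the following property. For every large $t$, there are two open sets $\Omega,\widetilde\Omega\supset D_0$ with the same standard local rates, and a point $x$ with $B(x,c)\subset\Omega\cap\widetilde\Omega$, such that the corresponding solutions satisfy
\[
n(x,t)\le e^{-c\,\omega(t)}\qquad\text{and}\qquad\widetilde n(x,t)\ge c .
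\]
\end{theorem}

Our last result identifies the range of validity of the law of \cite{LMR}. The relevant number is the growth rate at infinity:
\[
\Lambda_\infty=\lim_{R\to+\infty}\Lambda\big(\Omega\setminus\overline{B(0,R)}\big),\qquad\nu_*=\frac{\Lambda_\infty}{d+2\alpha}.
\]

\begin{theorem}\label{thE}
Assume \eqref{H2}.

(i) For every open set with $\Lambda_\infty>0$, \eqref{Ex} holds if $\nu>\nu_*$ and fails if $0<\nu<\nu_*$.

(ii) Under \eqref{H3}, \eqref{In} holds for all $\nu<\nu_*$ if and only if
\begin{equation}\label{crit}
\forall\eps\in\,]0,1[,\qquad\lim_{|x|\to+\infty}\Lambda\big(\Omega\cap B(x,|x|^\eps)\big)=\Lambda_\infty .
\end{equation}

(iii) Let $\Omega$ be any open set which is invariant under a lattice of rank $d$ and satisfies \eqref{H1}. Then there is $C$ such that, as $t\to+\infty$,
\[
\sup_{|x|\le t^{-C}e^{\Lambda(\Omega)t/p}}|n(x,t)-n_+(x)|\longrightarrow0,\qquad\sup_{|x|\ge t^{C}e^{\Lambda(\Omega)t/p}}n(x,t)\longrightarrow0 .
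\]
\end{theorem}

\subsection{Discussion of the results}

Theorem \ref{thE}(iii) contains the main theorem of \cite{LMR}. It needs no smoothness, it replaces the viability of each patch by the necessary condition \eqref{H1}, and it reduces the uncertainty on the radius from $e^{o(t)}$ to a power of $t$. Part (ii) shows what periodicity was needed for: every point $x$ must have an almost optimal patch within distance $|x|^{o(1)}$.

When \eqref{crit} fails, Theorem \ref{thM} still locates the front, and new exponents appear. Take periodic open sets $\Omega_-\subset\Omega_+$ with growth rates $0<\Lambda_-<\Lambda_+$, and let $\Omega=\Omega_-\cup(\Omega_+\cap\{x_1>0\})$. We check in Section \ref{secE} that the exponent in every direction pointing into $\{x_1<0\}$ is
\begin{equation}\label{half}
\max\left\{\frac{\Lambda_-}{d+2\alpha},\ \Big(\frac{d+2\alpha}{\Lambda_+}+\frac{2\alpha}{\Lambda_-}\Big)^{-1}\right\}.
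\end{equation}
The better half-space thus accelerates the invasion of the other one exactly when $\Lambda_+/\Lambda_->1+2\alpha/d$.

Exponential propagation for $\Omega=\R^d$ is due to Cabr\'e and Roquejoffre \cite{CR}. It was refined in \cite{RT}, and \cite{Hu} is a recent counterpart for convolution kernels. Periodic coefficients in $\R^d$ are treated in \cite{CCR,L,ST}. In that smooth setting, \cite{CCR} gives the radius up to a bounded factor, a precision that we do not obtain here. Uniqueness of $n_+$ is proved in \cite{LR} for a class of smooth non-periodic sets which is different from the class \eqref{H3}. We do not address convergence to a stationary state without \eqref{H3}.

For the classical Laplacian in slowly varying media, Freidlin \cite{F} observed that favourable regions can act as new sources ahead of the front. The recursion \eqref{model} is close in spirit to the lilypad model of Ortgiese and Roberts \cite{OR} for branching random walks in a Pareto potential. Their times are minima over paths. Ours involve sums, because many distant cells contribute together, and this produces the second term in \eqref{half}.

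\section{Strategy, comparison tools and outline}

\subsection{The general strategy}

The proof of Theorem \ref{thM} has four parts.

\medskip
A- Local energy estimates bound $n$ from above by the relay model.

B- Sub-solutions built on local eigenfunctions bound $n$ from below by the same model, with $\kappa$ replaced by a negative power of $t$.

C- The model is almost insensitive to $\kappa$. Each relay costs one factor $\kappa$, and the effective number of relays is $O(\log t/\log\log t)$, although there may be of the order of $t$ different rates. This is the central step.

D- Under \eqref{H3}, a seed of size $\sigma$ brings $n$ close to $n_+$ in a time $O(1+\log\frac1\sigma)$.

\medskip
No Hopf lemma is available in a general open set. We use instead Meyer's device \cite{M} of removing an integrable part from the jump kernel, and we treat this part as a source term.

\subsection{The comparison tools and some notations}

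The letters $r,s$ denote running times, $t$ is always large, and $c,C$ are positive constants that vary from line to line. For a nonnegative family $y$ indexed by $\Z^d$ or $\oV$ we write $(K\star y)_j=\sum_kK(j-k)y_k$. There is $C_K=C_K(d,\alpha)\ge1$ such that, for either index set,
\begin{equation}\label{K}
K(z+z')\ge K(z)K(z'),\qquad K\star1\le C_K,\qquad K\star(K\star y)\le C_K\,K\star y .
\end{equation}
The last bound holds because $\max(|i-k|,|k-j|)\ge|i-j|/2$. We denote by $*$ the convolution in $\R^d$ and we set
\[
h(\cdot,s)=K*n(\cdot,s),\qquad\text{so that}\qquad h(y,s)\ge K(x-y)\,h(x,s).
\]

\noindent\textbf{Semigroups.} We use the following standard facts \cite{FOT,BG}. Let $H_0^\alpha(D)$ be the closure of $C_c^\infty(D)$ in $H^\alpha(\R^d)$, let $A_D$ be the operator associated with $\cE$ on this space, and let $P^D_s=e^{-sA_D}$. This is the semigroup of the $2\alpha$-stable process killed on leaving $D$. Its kernel is symmetric, nonnegative, increasing in $D$ and at most $C\min(s^{-d/2\alpha},s|x-y|^{-p})$.

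Solutions of \eqref{eq} are bounded, nonnegative, and understood through Duhamel's formula for $P^\Omega_s$. They are continuous in $\Omega$ at positive times. Under \eqref{H2}, $n$ is also the variational solution, and $n\le M:=\max(1,\|n_0\|_\infty)$. Any two solutions satisfy
\begin{equation}\label{comp}
u(s)-v(s)\le e^sP^\Omega_s\big(u(0)-v(0)\big)^+ .
\end{equation}

\noindent\textbf{Localization.} Expanding the integrands gives the IMS identity (see \cite{FLS}): for $\chi\in C_c^\infty(\R^d)$ and $u\in H^\alpha(\R^d)$,
\begin{equation}\label{IMS}
\cE(\chi u,\chi u)=\cE(u,\chi^2u)+\frac12\iint u(x)u(y)(\chi(x)-\chi(y))^2J(x-y)\,dx\,dy .
\end{equation}
Apply it to $R^{-d/2}\chi((\cdot-z)/R)$, with $\chi\in C_c^\infty(B(0,1))$ and $\|\chi\|_2=1$, and integrate in $z$. The last term is then at most $C\|u\|_2^2\int\min(1,|y|^2/R^2)J(y)\,dy$. Hence, for every open set $D$,
\begin{equation}\label{loc}
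\sup_{z\in\R^d}\Lambda(D\cap B(z,R))\ge\Lambda(D)-CR^{-2\alpha}.
\end{equation}
If $\Omega$ is periodic and $R$ is large, any ball of radius $R/2$ has a lattice translate inside $B(x,R)$. In that case
\begin{equation}\label{per}
\Lambda(\Omega\cap B(x,R))\ge\Lambda(\Omega)-CR^{-2\alpha}\qquad\text{for all }x\in\R^d .
\end{equation}

\noindent\textbf{Splitting of the kernel.} For $0<\eps\le1$ let $G=c_0\eps K$, where $c_0=\min(C_\alpha,\|K\|_1^{-1})$. Then $G\le J$ and $\|G\|_1\le\eps$. Therefore $\cE(u,v)+\int u\,(G*v)$ is a Dirichlet form on $H^\alpha_0(D)$, with jump kernel $J-G$ and killing rate $\|G\|_1$. We call $\widehat A_D$ and $\widehat P^D_s$ its operator and semigroup. The kernel of $\widehat P^D_s$ is nonnegative and increasing in $D$, and
\begin{equation}\label{duh}
P^D_sf=\widehat P^D_sf+\int_0^s\widehat P^D_{r}\big(G*P^D_{s-r}f\big)\,dr .
\end{equation}
Let $z\ge0$ be a bounded solution of $\partial_sz+A_\Omega z=f$, where $f$ is bounded and $f\ge-M'z$ for some $M'\ge0$. Adding $M'z+G*z$ to both sides, we obtain for every open $D\subset\Omega$ and $s\ge s_0$
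\begin{equation}\label{split}
z(s)\ge\int_{s_0}^se^{-M'(s-r)}\widehat P^D_{s-r}\big(f+M'z+G*z\big)(r)\,dr .
\end{equation}

If $D$ is bounded and $\Lambda(D)\ge0$, then $A_D$ and $\widehat A_D$ have nonnegative principal eigenfunctions $\phi_D$ and $\widehat\phi_D$. The eigenvalues are $1-\Lambda(D)$ and $\widehat\lambda\le1-\Lambda(D)+\eps$. Since $\widehat P_1^D\le P_1^D$, both functions satisfy $\phi\le e^2P_1^D\phi\le C\int\phi$. We normalize them by $\|\phi\|_\infty=1$, so that
\begin{equation}\label{mass}
\int\phi_D\ge c,\qquad\int\widehat\phi_D\ge c,\qquad c=c(d,\alpha).
\end{equation}

The function $\zeta_D=\int_0^1P_r^D1\,dr$ will play the role that $\delta^\alpha$ has in a smooth domain.

\begin{lemma}\label{lemI}
Let $z$ and $D$ be as in \eqref{split}. If $K*z\ge\sigma$ in $D\times[s-1,s]$, then $z(s)\ge c\,\sigma\zeta_D$, with $c=c(d,\alpha,M')$. In particular, for $x\in\Omega$ and $s\ge1$,
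\begin{equation}\label{point}
n(x,s)\ge c\min(1,\delta(x))^{2\alpha}\inf_{s-1\le r\le s}h(x,r).
\end{equation}
\end{lemma}

\begin{proof}
Take $\eps=1$ and put $\widehat\zeta=\int_0^1\widehat P_r^D1\,dr$. By \eqref{split}, $z(s)\ge c_0e^{-M'}\sigma\widehat\zeta$. By \eqref{duh}, $P_r^D1\le\widehat P^D_r1+\widehat\zeta$ for $r\le1$, so $\zeta_D\le2\widehat\zeta$. For \eqref{point}, take $D=B(x,\rho)$ with $\rho=\min(1,\delta(x))$. Then $\zeta_D(x)\ge c\rho^{2\alpha}$ by scaling.
\end{proof}

\begin{lemma}\label{lemG}
Let $u$ be a solution of \eqref{eq} with any bounded nonnegative datum. Let $D\subset\Omega$ be bounded and open, and let $0<2\eps\le m\le\Lambda(D)$. Then, with $c=c(d,\alpha)$,
\[
\int_Du(s)\ge c\,\eps\min\Big(1,\int_0^se^{(m-2\eps)(s-r)}\inf_D\big(K*u(r)\big)\,dr\Big).
\]
\end{lemma}

\begin{proof}
Set $S(r)=\inf_DG*u(r)$ and $\beta(s)=\min\big(\eps,\int_0^se^{(m-2\eps)(s-r)}S(r)\,dr\big)$. Almost everywhere,
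\[
\beta'\le(m-2\eps)\beta+S\le(1-\widehat\lambda)\beta-\beta^2+S .
\]
Since $0\le\widehat\phi_D\le1$, the function $v=\beta\widehat\phi_D$ satisfies $\partial_sv+\widehat A_Dv\le v-v^2+S$ in $D$, and $v(0)=0$. By \eqref{split}, $u$ satisfies the opposite inequality in integral form. For $M'$ large, $\xi\mapsto(M'+1)\xi-\xi^2$ is increasing on the ranges of $u$ and $v$, so Gronwall's lemma gives $u\ge v$. We conclude with \eqref{mass}.
\end{proof}

Assume \eqref{H1} and \eqref{H2}. For $s\le1$ we have $n(s)\ge e^{-M}P_s^{D_0}n_0$, hence $\int_{D_0}n(s)\ge c$. Lemma \ref{lemG}, with $D=D_0$ and $m=2\eps=\Lambda(D_0)$, extends this to all times:
\begin{equation}\label{tail}
\int_{D_0}n(s)\ge c\quad\text{and}\quad h(x,s)\ge cK(x)\qquad\text{for all }x\in\R^d,\ s\ge0 .
\end{equation}
We insert this in Lemma \ref{lemG}. If $R\ge1$, $s\ge1$ and $0<2\eps\le m\le\Lambda(\Omega\cap B(x,R))$, then
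\begin{equation}\label{jump}
(2R)^p\,h(x,s)\ge\int_{B(x,R)}n(s)\ge c\,\eps\min\big(1,(R+|x|)^{-p}e^{(m-2\eps)s}\big).
\end{equation}

\subsection{Outline of the paper}

Section \ref{secS} contains Theorem \ref{thS} and part D. Section \ref{secR} studies the relay model and carries out part C. Parts A and B, and with them Theorem \ref{thM}, are in Section \ref{secM}. Theorems \ref{thO} and \ref{thE} are proved in Sections \ref{secO} and \ref{secE}.

\section{Uniqueness and attractivity of the stationary state $n_+$}\label{secS}

We assume \eqref{H3} in this section. We write $P_s=P_s^\Omega$, $\zeta=\zeta_\Omega$ and $\phi_x=\phi_{\Omega\cap B(x,R_*)}$. Since $P_s\phi_x\ge e^{-s}\phi_x$, we have $\zeta\ge\phi_x/e$. By symmetry of $P_s$, \eqref{mass} and H\"older's inequality,
\begin{equation}\label{zeta2}
\big(K*P_s(\zeta^2)\big)(x)\ge c\int\phi_x\,P_s(\zeta^2)\ge c\int\phi_x^3\ge c\qquad(x\in\R^d,\ 0\le s\le1).
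\end{equation}
Next, apply Lemma \ref{lemG} with $D=\Omega\cap B(y,R_*)$ and $m=4\eps=m_*$. We find $\sigma_1>0$ such that, if a solution $u$ satisfies $(K*u)(x,\cdot)\ge\sigma$ on $[s_0,s_0+1]$, then
\begin{equation}\label{spread}
(K*u)(y,s)\ge\sigma_1\min\big(1,\sigma K(x-y)e^{m_*(s-s_0)/2}\big)\qquad(y\in\R^d,\ s\ge s_0+1).
\end{equation}
The next statement is a quantitative form of the classical ratio argument used in \cite{LMR}.

\begin{proposition}\label{propC}
Let $u,v$ be solutions with $u(0),v(0)\ge\sigma\zeta$ for some $\sigma>0$. Then $c\zeta\le u,v\le C\zeta$ for $s\ge1$, and $\|u(s)-v(s)\|_\infty\to0$ as $s\to+\infty$.
\end{proposition}

\begin{proof}
For each $x$, the function $\min(m_*,\sigma/e)\phi_x$ is a stationary sub-solution lying below $u(0)$. So $K*u\ge c$ everywhere, and Lemma \ref{lemI} gives $u(s)\ge c\zeta$ for $s\ge1$. Moreover $u(s)\le eP_1u(s-1)\le CP_11\le C\zeta$. The same holds for $v$.

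Let $\lambda(s)$ be the largest $\lambda\le1$ such that $u(s)\ge\lambda v(s)$. We have $\lambda(1)>0$. Fix $s_0\ge1$ and put $\lambda=\lambda(s_0)$ and $z=u-\lambda v$. Then
\[
\partial_sz+A_\Omega z=(1-u-\lambda v)z+\lambda(1-\lambda)v^2 .
\]
Thus $z\ge0$ after $s_0$, so $\lambda(\cdot)$ is nondecreasing. Also $z(s)\ge c(1-\lambda)\int_0^1P_r(\zeta^2)\,dr$ for $s\in[s_0+1,s_0+2]$. By \eqref{zeta2} and Lemma \ref{lemI},
\[
z(s_0+2)\ge c(1-\lambda)\zeta\ge c(1-\lambda)\,v(s_0+2),
\]
with $c\in\,]0,1[$ independent of $s_0$. Hence $1-\lambda(s_0+2)\le(1-c)(1-\lambda(s_0))$ and $\lambda(s)\to1$. It remains to exchange $u$ and $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}]
The solution with datum $1_\Omega$ decreases in time to a stationary state $n_+$, and $n_+\ge c\zeta$ by Proposition \ref{propC}. Let $u$ be any nonzero stationary state. Letting $s\to+\infty$ in \eqref{spread} gives $K*u\ge\sigma_1$. Then $u\ge c\zeta$ by Lemma \ref{lemI}, and $u=n_+$ by Proposition \ref{propC}.
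\end{proof}

\begin{proposition}\label{propR}
For every $\eta>0$ there is $\tau_\eta$ with the following property. If $x\in\R^d$, $0<\sigma\le1$ and $h(x,\cdot)\ge\sigma$ on $[s_0,s_0+1]$, then
\[
|n(x,s)-n_+(x)|\le\eta\qquad\text{for all }s\ge s_0+\frac2{m_*}\log\frac1\sigma+\tau_\eta .
\]
\end{proposition}

\begin{proof}
The solution with datum $M1_\Omega$ lies above $n$ and tends to $n_+$ uniformly. This gives the upper bound.

Let $R\ge1$ and $s_1\ge s_0+2+\frac2{m_*}\log\frac{(1+R)^p}\sigma$. By \eqref{spread}, $h\ge\sigma_1$ in $B(x,R)\times[s_1-1,s_1]$. Lemma \ref{lemI} provides $\sigma_2>0$, independent of $x,R,\sigma,s_1$, such that
\[
n(s_1)\ge\sigma_2\,\zeta_{\Omega\cap B(x,R)}\ge\sigma_2\big(\zeta-g_R(\cdot-x)\big),\qquad g_R=1-P_1^{B(0,R)}1 .
\]
The second inequality holds because a path which has left $\Omega\cap B(x,R)$ but not $\Omega$ has left $B(x,R)$. Let $u$ be the solution with datum $\sigma_2\zeta$, and choose $\tau$ such that $u(\tau)\ge n_+-\eta/2$. By \eqref{comp},
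\[
n(x,s_1+\tau)\ge n_+(x)-\frac\eta2-\sigma_2e^\tau\big(P_\tau^{\R^d}g_R\big)(0).
\]
The last term tends to $0$ as $R\to+\infty$, so it suffices to fix $R$ in terms of $\eta$.
\end{proof}

\section{The relay model}\label{secR}

We set $\theta=\alpha/p$, so that $K^{1-\theta}$ is summable on $\Z^d$. We fix $\kappa$ so small that
\begin{equation}\label{kappa}
\kappa C_K\le\frac12\quad\text{and}\quad\sum_{g\ge1}2(g+1)^{p+1}\eps_0^{\,g}\le\frac12,\quad\text{where }\ \eps_0=2^\theta\sum_{z\in\Z^d}(\kappa K(z))^{1-\theta}.
\end{equation}
For $j\in V$, the function $F_j$ is nondecreasing and right-continuous. It is unbounded because of the term $k=o$. Its initial value and its jumps are at most $\kappa C_K\le\frac12$. So $T_j$ is well defined and, for $0\le r\le s$,
\begin{equation}\label{basic}
1\le F_j(T_j)\le2,\qquad F_j(s)\ge e^{\mu_j(s-r)}F_j(r).
\end{equation}
In particular,
\begin{equation}\label{basic2}
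w_j(s)\le2e^{-\mu_j(T_j-s)^+},\qquad\text{and}\qquad e^{\mu_j(s-T_j)}\le F_j(s)\ \text{ if }s\ge T_j .
\end{equation}
All the constants in this section depend only on $d$ and $\alpha$.

\subsection{Two growth estimates}

\begin{lemma}\label{lemW}
For $j\in V$ and $0\le r\le s$, we have $e^{\mu_j(s-r)}W_j(r)\le W_j(s)+CF_j(s)$.
\end{lemma}

\begin{proof}
We first show that little is lost in \eqref{model} by ignoring the slower cells. Let
\[
\Sigma=\kappa\sum_{k\in\oV,\ T_k\le s}K(j-k)e^{\mu_j(s-T_k)}<\infty .
\]
If $k\in V$, $\mu_k\le\mu_j$ and $r'\le s$, then by \eqref{model}
\begin{equation}\label{slow}
e^{\mu_j(s-r')}w_k(r')\le\kappa\sum_{i\in\oV,\ T_i\le s}K(k-i)e^{\mu_j(s-T_i)} .
\end{equation}
Taking $r'=T_k$ and using \eqref{K}, we get $\Sigma\le F_j(s)+\kappa C_K\Sigma$. Hence $\Sigma\le2F_j(s)$.

We now split $\sum_kK(j-k)e^{\mu_j(s-r)}w_k(r)$ into three parts. By \eqref{slow}, the indices with $\mu_k\le\mu_j$ contribute at most $C_K\Sigma$. If $\mu_k>\mu_j$ and $T_k\le s$, then $e^{\mu_j(s-r)}w_k(r)\le2e^{\mu_j(s-T_k)}$ by \eqref{basic2}, and these indices contribute at most $2F_j(s)/\kappa$. If $\mu_k>\mu_j$ and $T_k>s$, then $e^{\mu_j(s-r)}w_k(r)\le F_k(s)=w_k(s)$, and these contribute at most $W_j(s)$.
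\end{proof}

\begin{lemma}\label{lemL}
If $\mu_k\le\overline\mu$ whenever $|k|_\infty\ge2$, then $W_j(s)\le CK(j)e^{\overline\mu s}$ for all $j\in\Z^d$ and $s\ge0$.
\end{lemma}

\begin{proof}
Let $V_1=\{k\in V\ |\ |k|_\infty\ge2\}$. The other indices of $\oV$ contribute at most $CK(j)$ to $W_j$. If $j\in V_1$, they contribute at most $C_1K(j)e^{\overline\mu s}$ to $F_j(s)$. By \eqref{basic2}, for $j\in V_1$,
\[
F_j(s)\le C_1K(j)e^{\overline\mu s}+\kappa\sum_{k\in V_1,\ \mu_k>\mu_j}K(j-k)F_k(s).
\]
An induction on decreasing rates gives $F_j(s)\le2C_1K(j)e^{\overline\mu s}$ on $V_1$. We conclude with \eqref{K}.
\end{proof}

\subsection{The number of relays}

We trace the colonization of a cell back to $o$ by the Markov chain on $\oV$ with transitions
\[
q(j,k)=\frac{\kappa K(j-k)e^{\mu_j(T_j-T_k)}}{F_j(T_j)}\quad\text{if }\mu_k>\mu_j\text{ and }T_k\le T_j,\qquad q(j,k)=0\quad\text{otherwise}.
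\]
Along a trajectory $X_0,X_1,\dots$ the rates $m_i=\mu_{X_i}$ increase strictly. The chain therefore reaches $o$, where it stops, after $N\le t$ steps.

\begin{lemma}\label{lemN}
If $j\in V$ and $T_j\le t$, the chain started at $j$ satisfies
\[
\mathbb E_j\sum_{i<N}\frac{m_0}{m_i}\le C\frac{\log t}{\log\log t}.
\]
\end{lemma}

\begin{proof}
Let $L(z)=\log\frac2{\kappa K(z)}\ge1$ and $L_i=L(X_{i+1}-X_i)$. Note that $\sum_z\kappa K(z)e^{\theta L(z)}=\eps_0$. By \eqref{basic}, whenever $q(j,k)>0$,
\begin{equation}\label{q}
q(j,k)\le\kappa K(j-k)e^{\mu_j(T_j-T_k)}\le2q(j,k),\qquad\text{hence}\quad\mu_j(T_j-T_k)\le L(j-k).
\end{equation}
For $i<i'<N$, we say that the step $i$ \emph{covers} the step $i'$ if
\[
\Big(1-\frac{m_i}{m_{i'}}\Big)L_{i'}\le\theta\min(L_i,L_{i'}).
\]
Let $\Gamma_i$ be the largest $g\ge0$ such that $i$ covers each of $i+1,\dots,i+g$.

\medskip
\textbf{Step 1. We have $\mathbb E_j\Gamma_0\le\frac12$ for every $j\in V$.} The idea is to compare a run of covered steps with one direct jump. Let $g\ge1$ and let $j=k_0,\dots,k_{g+1}$ be a possible path on which the step $0$ covers the steps $1,\dots,g$. Put $z_i=k_{i+1}-k_i$ and let $z_{i^*}$ be a longest increment. Then
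\[
\sum_{i=1}^g\Big(1-\frac{m_0}{m_i}\Big)L_i\le\theta\sum_{i=1}^g\min(L_0,L_i)\le\theta\sum_{0\le i\le g,\ i\ne i^*}L_i ,
\]
and $K(z_{i^*})\le(g+1)^pK(j-k_{g+1})$. The transition from $j$ to $k_{g+1}$ is itself possible. By \eqref{q}, the probability of the path is thus at most
\[
e^{m_0(T_j-T_{k_{g+1}})}\prod_{i=0}^g\kappa K(z_i)e^{(1-m_0/m_i)L_i}\le2(g+1)^p\,q(j,k_{g+1})\prod_{i\ne i^*}\kappa K(z_i)e^{\theta L(z_i)} .
\]
The path is determined by $i^*$, $k_{g+1}$ and $(z_i)_{i\ne i^*}$. Summing over these data gives $\mathbb P_j(\Gamma_0\ge g)\le2(g+1)^{p+1}\eps_0^{\,g}$. The claim follows from \eqref{kappa}.

\medskip
\textbf{Step 2. Reduction to leaders.} Let $i_0=0$ and $i_{a+1}=i_a+\Gamma_{i_a}+1$. We call \emph{leaders} those $i_a$ that are smaller than $N$. Put $Y=\sum_{i<N}m_0/m_i$, and let $Y_0$ be the same sum restricted to leaders. Since $m_i$ increases,
\[
Y\le Y_0+\sum_{i<N}\frac{m_0}{m_i}\,\Gamma_i .
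\]
By Step 1 and the Markov property at each time $i$, the last sum has expectation at most $\frac12\mathbb E_jY$. As $Y\le t$, we obtain $\mathbb E_jY\le2\,\mathbb E_jY_0$.

\medskip
\textbf{Step 3. Counting the leaders.} Fix an integer $b\ge0$ and suppose that $g+1\ge2$ leaders have their rate in $[m_0e^{\theta b},m_0e^{\theta(b+1)}[$. Let $i<i'$ be two consecutive ones and $\rho=\log(m_{i'}/m_i)<\theta$. Since $i$ does not cover $i'$ and $1-m_i/m_{i'}\le\rho$, we have $\rho L_{i'}>\theta\min(L_i,L_{i'})$. The minimum must then be $L_i$, so $L_{i'}>(\theta/\rho)L_i$. The $g$ numbers $\rho$ have sum at most $\theta$. The arithmetic-geometric mean inequality gives
\[
\max_iL_i\ge\prod\frac\theta\rho\ge g^g .
\]
On the event $\{\max_iL_i\le t^2\}$ we deduce $g\le C\log t/\log\log t$. Summing over $b$ with the weights $e^{-\theta b}$ yields $Y_0\le C\log t/\log\log t$ on this event.

Finally, all visited states have $T_k\le t$, so \eqref{q} gives $\mathbb E_j[e^{\theta L_i}1_{i<N}]\le2\eps_0e^t$. The complementary event thus has probability at most $Cte^{t-\theta t^2}\le1/t$. Since $Y_0\le t$, the proof is complete.
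\end{proof}

\begin{proposition}\label{propK}
Let $0<\kappa'\le\kappa$ and denote by $F',T',w',W'$ the relay model built with $\kappa'$ in place of $\kappa$. Set $a=\log(2\kappa/\kappa')$ and $\Theta=Ca\log t/\log\log t$, with $C$ from Lemma \ref{lemN}. Then

(i) $T_j'\le T_j+\Theta/\mu_j$ for all $j\in\oV$ such that $T_j\le t$;

(ii) $W_j(t)\le2e^{a+\Theta}\,W_j'(t)$ for all $j\in\Z^d$.
\end{proposition}

\begin{proof}
\textit{Proof of (i).} Let $\Delta_j=a\,\mathbb E_j\sum_{i<N}1/m_i$ and $\Delta_o=0$, so that $\Delta_j=a/\mu_j+\sum_kq(j,k)\Delta_k$ for $j\in V$. We show $T_j'\le T_j+\Delta_j$ by induction on decreasing rates. Put $s=T_j+\Delta_j$. The induction hypothesis, \eqref{q} and Jensen's inequality give
\[
\kappa'\sum_{\mu_k>\mu_j}K(j-k)e^{\mu_j(s-T_k')}\ge\frac{\kappa'}\kappa\sum_kq(j,k)e^{\mu_j(\Delta_j-\Delta_k)}\ge\frac{\kappa'}\kappa e^a=2 .
\]
The terms with $T_k'>s$ contribute at most $\frac12$ to the left side. So $F_j'(s)\ge1$, that is, $T_j'\le s$. Now (i) follows from Lemma \ref{lemN}.

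\textit{Proof of (ii).} For $j\in\oV$, set $y_j=1$ if $T_j'\le t$, and $y_j=F_j(t)$ otherwise. Then $w_j(t)\le y_j\le e^t$. We claim that
\begin{equation}\label{y}
y_j\le e^{a+\Theta}w_j'(t)+\kappa(K\star y)_j .
\end{equation}
This is clear if $T_j'\le t$. Otherwise $w_j'(t)=F_j'(t)$, and we split the sum defining $F_j(t)$. By (i), the terms with $T_k'\le t$ contribute at most $(\kappa/\kappa')e^\Theta F_j'(t)$. In the other terms, $e^{\mu_j(t-T_k)}\le F_k(t)=y_k$ by \eqref{basic2}. This proves \eqref{y}. Applying $K\star$ to it gives $K\star y\le e^{a+\Theta}W'(t)+\frac12K\star y$, and $W(t)\le K\star y$.
\end{proof}

\section{The proof of Theorem \ref{thM}}\label{secM}

\subsection{The upper bound}

Choose $\psi_j\in C_c^\infty(Q_j)$ with $0\le\psi_j\le1$, $\psi_j=1$ on $Q_j'$ and $|\nabla\psi_j|\le C/\ell$. We set
\[
\chi_j=\psi_j^2,\qquad a_j(s)=\frac{\|\chi_jn(s)\|_2}{M|Q_j|^{1/2}}\le1,\qquad J_\ell(z)=\min(1,|z|^2/\ell^2)\,J(z).
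\]
Since $\chi_j$ is a square,
\[
(\chi_j(x)-\chi_j(y))^2J(x-y)\le C(\chi_j(x)+\chi_j(y))J_\ell(x-y).
\]
The integral of $J_\ell$ over $Q_j-Q_k'$ is at most $C\ell^{-2\alpha}K(j-k)=Ct^{-1}K(j-k)$. We test \eqref{eq} with $\chi_j^2n$ and use \eqref{IMS}, the fact that $\chi_jn\in H_0^\alpha(\Omega\cap Q_j)$, and Young's inequality. This gives
\begin{align*}
\frac12\frac d{ds}\|\chi_jn\|_2^2&\le\Lambda(\Omega\cap Q_j)^+\|\chi_jn\|_2^2+C\int\chi_jn\,(J_\ell*n)\\
&\le\Lambda(\Omega\cap Q_j)^+\|\chi_jn\|_2^2+\frac Ct\|\chi_jn\|_2\sum_kK(j-k)\|\chi_kn\|_2 .
\end{align*}
In view of \eqref{rates} and $K(0)=1$,
\begin{equation}\label{ode}
\frac{da_j}{ds}\le\mu_ja_j+\frac Ct(K\star a)_j\qquad(j\in\Z^d).
\end{equation}

Let $\rho(s)=\sup_ja_j(s)/W_j(s)$. Since $W_j\ge K(j)$ and $n(s)\le e^sP_s^{\R^d}n_0$, the function $\rho$ is bounded on $[0,t]$, and $\rho(0)\le C$. By \eqref{ode} and \eqref{K},
\[
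a_j(s)\le Ce^{\mu_js}W_j(0)+\frac Ct\int_0^s\rho(r)\,e^{\mu_j(s-r)}W_j(r)\,dr .
\]
If $W_j(s)\ge1$, then $a_j(s)\le W_j(s)$. If $W_j(s)<1$, we claim that $e^{\mu_j(s-r)}W_j(r)\le CW_j(s)$ for $r\le s$. For $j\notin V$ this is the monotonicity of $W_j$. For $j\in V$ it follows from Lemma \ref{lemW}, because then $F_j(s)=w_j(s)\le W_j(s)$. We obtain $\rho(s)\le C+\frac Ct\int_0^s\rho$, and Gronwall's lemma gives
\begin{equation}\label{aW}
a_j(s)\le CW_j(s)\qquad(0\le s\le t).
\end{equation}
Finally, by \eqref{comp} and the kernel bound, with $j=j(x)$,
\begin{equation}\label{smooth}
n(x,t)\le Ch(x,t-1)\le C\sum_kK(j-k)\int_{Q_k'}n(t-1)\le C\ell^d\,(K\star a)_j(t-1).
\end{equation}
By \eqref{aW} and \eqref{K}, this is at most $C\ell^dW_j(t)$, which is the upper bound of Theorem \ref{thM}.

\subsection{The lower bound}

Let $v_j(s)=\int_{Q_j}n(s)$ for $j\in V$, and $v_o\equiv1$. The cubes $Q_k$ have bounded overlap, and $K(x-y)\ge c\ell^{-p}K(j-k)$ for $x\in Q_j$, $y\in Q_k$. Together with \eqref{tail}, this gives
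\begin{equation}\label{hv}
h(x,s)\ge\gamma\,(K\star v)_j(s)\quad\text{for }x\in Q_j,\ j\in\Z^d,\qquad\text{where }\gamma=c\,\ell^{-p}\le\frac ct .
\end{equation}
We apply Lemma \ref{lemG} with $D=\Omega\cap Q_j$, $m=\mu_j$ and $2\eps=1/t$. After decreasing the constant in $\gamma$,
\begin{equation}\label{v}
v_j(r)\ge\gamma\min\Big(1,\ \gamma\int_0^re^{\mu_j(r-r')}(K\star v)_j(r')\,dr'\Big)\qquad(j\in V,\ 0\le r\le t).
\end{equation}
We use the model with $\kappa'=e^{-3}\gamma^2/t\le\kappa$. Each source needs a little time to act, so we introduce the clocks $\pi_j(s)=(1-\frac3t)s+2-\mu_j$. We claim that for all $j\in\oV$,
\begin{equation}\label{claim}
v_j(r)\ge\gamma\,w_j'(s)\qquad\text{whenever }0\le s\le t\text{ and }\pi_j(s)\le r\le t .
\end{equation}
This holds for $j=o$, and we argue by induction on decreasing rates. Let $\mu_k>\mu_j$ and $T_k'\le s$. The interval $[\pi_k(T_k'),\pi_j(T_k')]$ lies in $[0,r]$ and has length $\mu_k-\mu_j\ge1/t$. For $r'$ in this interval, $v_k(r')\ge\gamma$ by the induction hypothesis, and
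\[
r-r'\ge\pi_j(s)-\pi_j(T_k')\ge s-T_k'-3 .
\]
The second argument of the minimum in \eqref{v} is therefore at least $F_j'(s)$. This proves \eqref{claim}.

Since $\pi_k(t)\le t-1$ for all $k$, \eqref{hv} and \eqref{claim} give $h(x,r)\ge\gamma^2W'_{j(x)}(t)$ for $r\in[t-1,t]$. In Proposition \ref{propK} we have $a\le C\log t$, so $\Theta\le C\omega(t)$. Hence
\[
h(x,r)\ge e^{-C\omega(t)}W_{j(x)}(t)\qquad(t-1\le r\le t),
\]
and the lower bound of Theorem \ref{thM} follows from \eqref{point}. The set $\Omega$ has entered the constants only through $D_0$, in \eqref{tail}.

\subsection{The final argument}

Assume \eqref{H3}. For large $t$, all the rates are at least $m_*/2$, so $V=\Z^d$. Let $j=j(x)$.

\textit{Proof of (i).} If $T_j\le t-C'\omega(t)$, then Proposition \ref{propK}(i) gives $T_j'\le t-\omega(t)$, provided $C'$ is large. By \eqref{claim} and \eqref{hv}, $h(x,\cdot)\ge\gamma^2$ on $[T_j'+2,T_j'+3]$. Since $\log(1/\gamma)=o(\omega(t))$, Proposition \ref{propR} applies at time $t$.

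\textit{Proof of (ii).} Let $T_j\ge t+C'\log t$. Lemma \ref{lemW} with $r=t$ and $s=T_j$ gives
\[
W_j(t)\le Ce^{-\mu_j(T_j-t)}\le Ct^{-C'm_*/2}.
\]
For $C'$ large, the upper bound yields $n(x,t)\le C/t$. This ends the proof of Theorem \ref{thM}.\qed

\section{The proof of Theorem \ref{thO}}\label{secO}

We build a chain of $N$ balls which must be colonized one after the other. We then replace each ball by a cluster of copies. This does not change the local rates, but it saves a time of order $\log t$ at each relay.

\medskip
\textbf{Step 1. The two sets.} Let
\[
N=\Big\lfloor\frac{\log t}{4\log\log t}\Big\rfloor,\qquad b=\frac{\log t}{12},\qquad g=\lfloor t^{\frac1{6d}}\rfloor .
\]
For $1\le i\le N$, choose $m_i\in\frac1t(\Z+\frac12)$ within $\frac1t$ of $\frac12-\frac i{4N}$. Then $\frac15\le m_i\le\frac12$ and $m_i-m_{i+1}\ge\frac1{5N}$. Put $l_i=(20N)^{N-i}(\log t)^2$ for $2\le i\le N$, and define $l_1$ by
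\begin{equation}\label{sum}
\sum_{i=1}^N\frac{l_i-b}{m_i}=t .
\end{equation}
Since $(20N)^N\le t^{1/4}$, we have $l_1\sim t/2$. So $l_i\ge20Nl_{i+1}$ for all $1\le i<N$.

Let $x_0=0$. Choose $x_1,\dots,x_N\in\ell(\Z+\frac12)^d$ with positive increasing first coordinates, all other coordinates equal to $\ell/2$, and $|x_i-x_{i-1}|=e^{l_i/p}+O(\ell)$. Note that $e^{l_i/p}$ exceeds any fixed power of $t$. Let $B_0=D_0$, and let $B_i$ be the ball centred at $x_i$ such that $\Lambda(B_i)=m_i$. By scaling, the radii are bounded above and below. We set
\[
\Omega=\bigcup_{i=0}^NB_i,\qquad\widetilde\Omega=B_0\cup\bigcup_{i=1}^N\widetilde B_i,\qquad\widetilde B_i=B_i+\frac\ell{4g}\{-g,\dots,g\}^d .
\]
Each cluster $\widetilde B_i$ consists of at least $e^{2b}$ disjoint balls.

Let $U$ be a union of some of these balls $B$. The cross terms in $\cE$ are $-\iint_{B\times B'}u(x)u(y)J(x-y)$. Schur's test then gives
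\begin{equation}\label{schur}
0\le\Lambda(U)-\max_{B\subset U}\Lambda(B)\le C(\ell/g)^{-p}=o(1/t),
\end{equation}
because $\frac p{2\alpha}>\frac32$ and $\frac p{6d}<\frac12$. A cube $Q_j$ which meets $\widetilde B_i$ contains it and meets no other part of $\widetilde\Omega$. Since $tm_i\in\Z+\frac12$, it follows from \eqref{schur} that the two sets have the same standard local rates.

\medskip
\textbf{Step 2. The lower bound on $\widetilde n$.} In a ball $B$ of $\widetilde B_i$, the function $\widetilde n1_B$ solves \eqref{eq} in $B$ with the additional source $J*(\widetilde n1_{B^c})$. Suppose that this source is at least $S\in\,]0,1]$ after time $s_0$. Then $\widetilde n\ge\beta\phi_B$, where $\beta'=m_i\beta-\beta^2+S$ and $\beta(s_0)=0$. So $\widetilde n\ge\phi_B/10$ after time $s_0+m_i^{-1}\log(1/S)+C$.

By \eqref{tail}, we may take $S=ce^{-l_1}$ and $s_0=0$ for $i=1$. By \eqref{mass}, we may take $S=ce^{2b-l_i}$ for $i\ge2$, as soon as the above bound holds in all the balls of $\widetilde B_{i-1}$. Hence $\widetilde n\ge\phi_{B_N}/10$ after the time
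\[
\sum_{i=1}^N\frac{l_i-2b}{m_i}+C(N+b)\le t-2Nb+C(N+b)\le t .
\]
In particular, $\widetilde n(\cdot,t)\ge c$ in the ball $\frac12B_N$ with the same centre and half the radius.

\medskip
\textbf{Step 3. The upper bound on $n$.} For $1\le i\le N$, let $u_i(s)$ be the $L^2$ norm of $n(s)$ on $B_i\cup\dots\cup B_N$. We have $u_i(0)=0$. The energy identity on this union and \eqref{schur} give
\[
\frac{du_i}{ds}\le\Big(m_i+\frac1t\Big)u_i+C\sqrt N\sum_{k=0}^{i-1}e^{-l_{k+1}}\int_{B_k}n .
\]
Put $m_0=1$, $\tau_0=0$ and $\tau_i=\tau_{i-1}+(l_i-\frac b2)/m_i$. We show by induction on $i$ that $u_i(s)\le e^{m_i(s-\tau_i)}$ for $s\le t$.

For $0\le k<i$, the induction hypothesis and $n\le1$ give $\int_{B_k}n(s)\le C\min(1,e^{m_k(s-\tau_k)})$. Moreover,
\[
\int_0^\infty e^{-m_is}\min\big(1,e^{m_k(s-\tau_k)}\big)\,ds\le\Big(\frac1{m_k-m_i}+\frac1{m_i}\Big)e^{-m_i\tau_k}\le CNe^{-m_i\tau_k}.
\]
Therefore $u_i(s)\le CN^{3/2}\sum_{k<i}e^{-l_{k+1}}e^{m_i(s-\tau_k)}$. Next we check that $m_i(\tau_i-\tau_k)\le l_{k+1}-\frac b2$. This is an equality for $k=i-1$. For $k<i-1$,
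\[
m_i(\tau_i-\tau_k)\le\Big(1-\frac2{5N}\Big)\Big(l_{k+1}-\frac b2\Big)+2l_{k+2}\le l_{k+1}-\frac b2 .
\]
Hence $u_i(s)\le CN^{5/2}e^{-b/2}e^{m_i(s-\tau_i)}$, which closes the induction for large $t$.

By \eqref{sum}, $\tau_N\ge t+Nb$, so $u_N(t)\le e^{-Nb/5}$. Some $x\in\frac12B_N$ thus satisfies $n(x,t)\le Ce^{-Nb/5}$. Since $Nb\sim\omega(t)/48$, the theorem is proved.\qed

\section{The proof of Theorem \ref{thE}}\label{secE}

If $|k|_\infty\ge2$, then $Q_k$ does not meet $\overline{B(0,\ell)}$. So Lemma \ref{lemL} applies with $\overline\mu=\Lambda(\Omega\setminus\overline{B(0,\ell)})$. This number lies in $[\Lambda_\infty,\Lambda(\Omega)]$ and tends to $\Lambda_\infty$ as $t\to+\infty$. Since $K(j(x))\le C\ell^pK(x)$, Theorem \ref{thM} gives
\begin{equation}\label{lin}
n(x,t)\le C\ell^{d+p}K(x)\,e^{\overline\mu t}.
\end{equation}

\textit{Proof of (i).} By \eqref{lin}, \eqref{Ex} holds for $\nu>\nu_*$. Let $0<\nu<\nu_*$, and choose $m<\Lambda_\infty$ and $\eps>0$ with $p\nu<m-2\eps$. We apply \eqref{loc} to the sets $\Omega\setminus\overline{B(0,i)}$. This provides $R\ge1$ and points $y_i$ such that $|y_i|\to+\infty$ and $\Lambda(\Omega\cap B(y_i,R))\ge m$. Define $t_i$ by $e^{\nu t_i}=|y_i|-R$. By \eqref{jump}, $\int_{B(y_i,R)}n(t_i)\ge c\eps$ for large $i$, so \eqref{Ex} fails.

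\medskip
\textit{Proof of (ii): \eqref{crit} is sufficient.} Note that \eqref{H3} implies $\Lambda_\infty\ge m_*$. Let $0<\nu<\nu_*$, let $\eps>0$ be small, and put $s_0=p\nu t/(\Lambda_\infty-3\eps)$. We claim that
\[
h(x,s)\ge c_\eps\,e^{-p\eps\nu t}\qquad\text{for }|x|\le e^{\nu t},\ s\ge s_0 .
\]
If $|x|$ exceeds some $R_\eps$, then \eqref{crit} allows us to use \eqref{jump} with $R=|x|^\eps$ and $m=\Lambda_\infty-\eps$, which gives the claim. If $|x|\le R_\eps$, it follows from \eqref{tail}. For small $\eps$ we have $\frac{p\nu}{\Lambda_\infty-3\eps}+\frac{2p\eps\nu}{m_*}<1$, and Proposition \ref{propR} gives \eqref{In}.

\medskip
\textit{Proof of (ii): \eqref{crit} is necessary.} The upper limit in \eqref{crit} is always at most $\Lambda_\infty$. If \eqref{crit} fails, there are thus $\eps\in\,]0,\Lambda_\infty[$ and points $x_i$ such that $|x_i|\to+\infty$ and
\[
\Lambda\big(\Omega\cap B(x_i,|x_i|^\eps)\big)\le m:=\Lambda_\infty-\eps .
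\]
Let $\nu\in[\nu_*/2,\nu_*[$ and define $t=t_i$ by $e^{\nu t}=|x_i|+R_*$. Let $x\in B(x_i,R_*)$ and $j=j(x)$. With the notation of Section \ref{secM}, we split $(K\star a)_j=U_1+U_2$, where $U_1$ collects the indices with $|k-j|\le|x_i|^{\eps/2}$. As $\ell$ is of the order of a power of $\log|x_i|$, these indices satisfy $\mu_k\le m$ and $a_k(0)=0$ for large $i$. By \eqref{ode} and \eqref{K},
\[
\frac{dU_1}{ds}\le mU_1+\frac Ct(U_1+U_2),\qquad U_1(0)=0 .
\]
By \eqref{aW} and Lemma \ref{lemL}, $a_k(s)\le\min(1,CK(k)e^{\overline\mu s})$, hence $\sum_ka_k(s)\le Ce^{\overline\mu sd/p}$. Treating $|k|\le|j|/2$ and $|k|>|j|/2$ separately, we find
\[
U_2(s)\le CK(j)\big(e^{\overline\mu sd/p}+|x_i|^{-\alpha\eps}e^{\overline\mu s}\big)\qquad(s\le t).
\]
Gronwall's lemma and \eqref{smooth} now give
\[
n(x,t)\le C\ell^{d+p}e^{-p\nu t}\big(e^{mt}+e^{\overline\mu td/p}+|x_i|^{-\alpha\eps}e^{\overline\mu t}\big)\le e^{(\Lambda_\infty-\eps'-p\nu+o(1))t}.
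\]
Here $\eps'=\min(\eps,2\alpha\nu_*,\alpha\eps\nu_*/2)$ does not depend on $\nu$. For $\nu$ close to $\nu_*$, the supremum of $n(\cdot,t_i)$ on $B(x_i,R_*)$ therefore tends to $0$. The supremum of $n_+$ on this ball is bounded below, since $n_+\ge c\zeta\ge c\phi_{x_i}$. So \eqref{In} fails.

\medskip
\textit{Proof of (iii).} By \eqref{per}, \eqref{H3} holds. The second limit follows from \eqref{lin}. For the first, we use \eqref{per} and \eqref{jump} with $R=\ell$, $m=\Lambda(\Omega)-C/t$ and $\eps=1/t$:
\[
h(x,s)\ge t^{-C_1}\min\big(1,(\ell+|x|)^{-p}e^{\Lambda(\Omega)s}\big)\qquad(1\le s\le t).
\]
Let $s_0=t-(1+2C_1/m_*)\log t$. If $|x|\le\frac12e^{\Lambda(\Omega)s_0/p}$, then $h(x,\cdot)\ge t^{-C_1}$ on $[s_0,s_0+1]$. Proposition \ref{propR} concludes the proof.\qed

\begin{proof}[Proof of \eqref{half}]
The set $\Omega$ contains $\Omega_-$, so \eqref{H3} holds. By \eqref{per}, if $C_0$ is large, we may take $\mu_j=\mu_+$ for $j_1\ge0$ and $\mu_j=\mu_-$ for $j_1<0$, where $\mu_\pm=\Lambda_\pm+O(1/t)$. A cell with $k_1\ge0$ is seeded by $o$ alone, so $e^{-\mu_+T_k}=\kappa K(k)$. For $j_1<0$, dropping the constraint $T_k\le T_j$ adds at most $\frac12$ to $F_j(T_j)$. Hence $e^{-\mu_-T_j}$ is comparable to
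\[
K(j)+\sum_{k_1\ge0}K(j-k)K(k)^{\mu_-/\mu_+}.
\]
In a cone $\{j_1\le-\eps|j|\}$, the distance $|j-k|$ is comparable to $|j|+|k|$. As $|j|\to+\infty$, the last expression is then $|j|^{-p+(d-p\mu_-/\mu_+)^++o(1)}$. So, as $t$ and $|j|$ tend to $+\infty$,
\[
T_j\sim\min\Big(\frac p{\Lambda_-},\ \frac p{\Lambda_+}+\frac{2\alpha}{\Lambda_-}\Big)\log|j| ,
\]
and \eqref{half} follows from (i) and (ii) of Theorem \ref{thM}.
\end{proof}

\end{document}
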